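# A short proof of Rivière's non-concentration theorem for damped waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivière proved that eigenmodes of the damped wave equation cannot concentrate entirely in an $h^\nu$-neighbourhood of a hyperbolic set of negative pressure. His proof rests on a hyperbolic dispersion estimate, obtained by WKB analysis beyond the Ehrenfest time. We prove the theorem from the basic semiclassical calculus. The dispersion estimate is replaced by a Gaussian integral and a count of pseudo-orbits, and the damping is removed by one differentiation. The proof also covers quasimodes of width $o(h/|\log h|)$.

## 1. Introduction

### The theorem

Let $M$ be a compact Riemannian manifold without boundary, of dimension $d\ge2$, and let $a\in C^\infty(M;\mathbb R)$. Put
$$P=-\tfrac12h^2\Delta,\qquad U^t=e^{-itP/h},\qquad p(x,\xi)=\tfrac12|\xi|^2,\qquad g^t=\exp(tH_p).$$
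Distances in $T^*M$ refer to the Sasaki metric. The quantization $\operatorname{Op}$ is obtained by patching Weyl quantizations in charts.

Let $\Lambda\subset S^*M$ be a compact invariant hyperbolic set. Thus $T(S^*M)=\mathbb RH_p\oplus E^u\oplus E^s$ over $\Lambda$. This splitting is continuous and invariant, and $dg^t$ expands $E^u$ and contracts $E^s$ at uniform exponential rates. On $\Lambda$ put
$$J_t=\big|\det dg^t|_{E^u}\big|,\qquad \varphi=-\tfrac12\log J_1 .$$
In the notation of [R], $\varphi=\frac12\log J^u$. The pressure is
$$\Pr(\Lambda)=\lim_{\delta\to0}\limsup_{t\to\infty}\frac1t\log\sup_F\sum_{y\in F}\exp\int_0^t\varphi(g^sy)\,ds ,$$
where $F$ runs over the $(\delta,t)$-separated subsets of $\Lambda$. The supremum increases as $\delta$ decreases.

Fix $0<\nu<\frac12$. We call $\Theta=\Theta_h\in C_c^\infty(T^*M;[0,1])$ *localized* if:

- $\Theta$ is supported in $\{\frac14\le|\xi|^2\le2\}$, and $\|\Theta\|_{C^j}=O(h^{-j\nu})$ for every $j$;
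- $\Theta(x,\xi)=\Theta(x,\xi/|\xi|)$ when $\frac12\le|\xi|^2\le\frac32$;
- $\Theta$ vanishes at the points of $S^*M$ whose distance to $\Lambda$ is at least $2h^\nu$.

Rivière also asks that $\Theta=1$ close to $\Lambda$. We do not need this.

**Theorem.** *Suppose that $\Pr(\Lambda)<0$ and that, for some $\beta\in\mathbb R$ and $C_0\ge0$,*
$$-\int_0^ta(g^sy)\,ds\le\beta t+C_0\qquad(y\in\Lambda,\ t\ge0).\tag{1}$$
*There is an integer $k$, depending only on $M,\Lambda,\nu$, with the following property. Let $\Theta$ be localized. Suppose that, along a sequence $h\to0$, we have $\|\psi_h\|_{L^2}=1$ and*
$$z=\tfrac12+O(h),\qquad \frac{\operatorname{Im}z}{h}\ge\beta+o\Big(\frac1{|\log h|}\Big),\qquad \big\|(P-ih\sqrt{2z}\,a-z)\psi_h\big\|=o\Big(\frac h{|\log h|}\Big).\tag{2}$$
*Then*
$$\limsup_{h\to0}\big|\langle\operatorname{Op}(\Theta)\psi_h,\psi_h\rangle\big|\le1-\big(1+e^{C_0}+\dots+e^{kC_0}\big)^{-2}<1 .$$

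For exact eigenmodes this gives Theorem 1.1 of [R]. As there, $a$ may change sign, $\Lambda$ need not be locally maximal, and nothing is assumed about the flow away from $\Lambda$.

### Earlier work

Non-concentration on a closed hyperbolic geodesic was studied by Colin de Verdière–Parisse [CP], Toth–Zelditch [TZ], Burq–Zworski [BZ] and Christianson [C]. Under extra geometric assumptions there are other methods. In constant curvature, the pressure bound follows from a volume estimate in the framework of Dyatlov–Zahl [DZ]. On Anosov surfaces, Dyatlov–Jin–Nonnenmacher [DJN] use the fractal uncertainty principle to control Laplace eigenfunctions with no pressure condition.

To my knowledge, Rivière's is the only previous proof of the theorem in full generality. It has four ingredients.

1. A hyperbolic dispersion estimate for products of $K|\log h|$ damped propagators and cutoffs, with $K$ large. Such estimates are due to Anantharaman [A], Anantharaman–Nonnenmacher [AN], Nonnenmacher–Zworski [NZ] and, with damping, Schenck [S]. One decomposes a state into adapted Lagrangian states and controls their WKB expansions to all orders beyond the Ehrenfest time; see [N2] for a recent account. Rivière explains how to adapt the proofs of [NZ] and [S].
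2. A Bowen–Ruelle lemma on Birkhoff integrals, proved with stable manifolds.
3. A non-selfadjoint Egorov theorem, and a calculus for sums of products of about $|\log h|$ pseudodifferential operators.
4. A subadditivity argument, originating in [A].

### What is new

The main new step is a direct proof of the decay that item 1 supplies. We cut a long time interval into a fixed number of pieces of length $t\approx\kappa|\log h|$, with $\kappa$ small, and expand afresh in Gaussians after each piece. Three facts then suffice.

- A matrix element of $U^t$ between Gaussians near $\Lambda$ is $O(J_t^{-1/2})$ (Lemma 1).
- It is negligible unless a pseudo-orbit with jumps of size $h^{1/2-\varepsilon}$ joins the two centres (Lemma 2).
- Such a pseudo-orbit is determined, almost to precision $h^{1/2}$, by its endpoints and its coarse itinerary (Lemma 3).

The sum over itineraries is the sum that defines the pressure. No WKB expansion, adapted symplectic coordinates or invariant manifolds are used.

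Items 2 and 3 are replaced by the identity (12), which moves the damping into a bounded symbol. The damped propagator never appears, and the extension to quasimodes needs no extra work. We keep the idea of item 4, in the form of a geometric series. Our decay estimate is less precise than the dispersion estimate of [NZ], but it is all that the theorem requires.

The individual tools are classical. Lemma 1 is a form of the Gaussian approximation of Hepp, Hagedorn and Combescure–Robert [CR], and we prove it with annihilation operators, in the spirit of [H]. Lemma 3 is the usual cone argument for expansivity [KH]. Wave packet spreading is the standard heuristic for the pressure condition [N1]. Vacossin [V] and Taboada [T] propagate coherent states in hyperbolic settings for long logarithmic times. Expanding afresh after each short piece lets us avoid describing such states.

## 2. Standard tools

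Norms are $L^2$ norms or operator norms unless indicated. Constants $C$ do not depend on $h$, on the time $t$, or on points of phase space. The constant $L\ge1$ depends only on $M$. It may increase from line to line until the end of Section 3, and is then frozen.

### The flow

Let $\Omega=\{p\le2\}$. Gronwall's inequality gives, on $\Omega$ (see [Z, §11.4]),
$$\operatorname{dist}(g^t\rho,g^t\rho')\le e^{L|t|}\operatorname{dist}(\rho,\rho'),\qquad \|q\circ g^t\|_{C^j}\le C_je^{jL|t|}\|q\|_{C^j}.\tag{3}$$
Let $D_t(\rho)$ be the product of those singular values of $d_\rho g^t$ that exceed $1$. Equivalently, it is the norm of the map induced by $d_\rho g^t$ on the full exterior algebra. Hence, for $t\ge0$,
$$1\le D_t\le Ce^{Lt}\ \text{ and }\ \operatorname{Lip}(D_t)\le Ce^{Lt}\ \text{ on }\Omega,\qquad D_t\ge J_t\ \text{ on }\Lambda.\tag{4}$$

### The calculus

For $0\le\mu<\frac12$, let $S_\mu$ consist of the smooth functions $q=q_h$ supported in $\Omega$ with $\|q\|_{C^j}=O(h^{-j\mu})$ for all $j$. We use the following standard facts, which hold uniformly on bounded subsets of $S_\mu$. See [Z, Chapters 4, 11, 14], [DG, §3] and [DJN, §2].

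**(P1) Products and commutators.** For $q\in S_\mu$ we have $\operatorname{Op}(q)=O(1)$ and
$$\operatorname{Op}(q)\,a=\operatorname{Op}(qa)+O(h^{1-\mu}),\qquad \operatorname{Op}(q)P=\operatorname{Op}(qp)+O(h^{1-\mu}),$$
$$\tfrac ih[P,\operatorname{Op}(q)]=\operatorname{Op}(H_pq)+O(h^{1-2\mu}).$$
The remainders are also $O(h\|q\|_{C^N})$, where $N$ depends only on $d$.

**(P2) Propagation for a fixed time.** Fix $T$. If $q,q'\in S_\mu$ and $q'=1$ near $g^T(\operatorname{supp}q)$, then
$$(1-\operatorname{Op}(q'))\,U^T\operatorname{Op}(q)=O(h^\infty).$$

**(P3) Functional calculus.** If $f\in C_c^\infty((-1,2))$ and $Q$ is a semiclassical differential operator with principal symbol $q$, then $Qf(P)=\operatorname{Op}(q\,f(p))+O(h)$.

Differentiating $U^{t-s}\operatorname{Op}(q\circ g^{t-s})U^s$ in $s$, and using (P1) and (3), gives
$$\|\operatorname{Op}(q)U^t-U^t\operatorname{Op}(q\circ g^t)\|\le Che^{Lt}\|q\|_{C^N}\qquad(t\ge0).\tag{5}$$

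### Gaussians

Write $q^{\mathrm w}$ for the Weyl quantization on $\mathbb R^d$. For $\rho=(x^0,\xi^0)\in\mathbb R^{2d}$ let
$$G_\rho(x)=(\pi h)^{-d/4}e^{-|x-x^0|^2/2h+i\xi^0\cdot x/h},\qquad \alpha_j=(x_j-x_j^0)+i(\xi_j-\xi_j^0).$$
We recall four exact facts [F, Chapters 1, 2, 4].

- The orthogonal projector $\Pi_\rho$ onto $G_\rho$ has Weyl symbol $2^de^{-|\,\cdot\,-\rho|^2/h}$, and $(2\pi h)^{-d}\int\Pi_\rho\,d\rho=1$.
- For Schwartz symbols, $\operatorname{tr}(q_1^{\mathrm w}q_2^{\mathrm w})=(2\pi h)^{-d}\int q_1q_2$.
- We have $\alpha_j^{\mathrm w}G_\rho=0$, and $\sum_j\|\alpha_j^{\mathrm w}u\|^2\ge2h\|(1-\Pi_\rho)u\|^2$. This is the spectral gap of the harmonic oscillator.
- For each affine symplectic map $\Phi$ there is a unitary $W$, preserving Schwartz space, with $Wq^{\mathrm w}W^{-1}=(q\circ\Phi^{-1})^{\mathrm w}$.

Cover $M$ by finitely many charts $V_l$ in which the Riemannian volume is Lebesgue measure. Choose real $\chi_l\in C_c^\infty(V_l)$ with $\sum\chi_l^2=1$, and compact neighbourhoods $K_l\subset V_l$ of $\operatorname{supp}\chi_l$. Put
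$$X=\bigsqcup_l\{(x,\xi)\in\Omega:x\in K_l\},\qquad dm=(2\pi h)^{-d}dx\,d\xi .$$
An element $\rho\in X$ is a point of $\Omega$ together with a chart. Distances, symbols and the flow refer to the underlying point. For $\rho$ in the $l$-th piece set $e_\rho=\chi_lG_\rho\in L^2(M)$, so that $\|e_\rho\|\le1$. The anti-Wick quantization is
$$\operatorname{Op}^+(q)u=\int_Xq(\rho)\langle u,e_\rho\rangle e_\rho\,dm(\rho).$$
It has the following familiar properties.

**(W1)** We have $\|\operatorname{Op}^+(q)\|\le\sup|q|$, and $\operatorname{Op}^+(q)\ge0$ if $q\ge0$. For $q\in S_\mu$, $\operatorname{Op}^+(q)=\operatorname{Op}(q)+o(1)$.

**(W2)** If a real $q\in S_\mu$ equals a constant $c$ near $\rho$, then $\operatorname{Op}(q)e_\rho$ and $\operatorname{Op}(q)^*e_\rho$ both equal $ce_\rho+O(h^\infty)$. The bound depends only on the seminorms of $q$.

**(W3)** If $q$ is smooth and supported in $\Omega$, $q(\rho)=0$, and $dq(\rho)$ is a linear combination of the $d\alpha_j$, then $\|\operatorname{Op}(q)e_\rho\|\le Ch\|q\|_{C^N}$.

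*Proof.* The resolution of the identity gives
$$\int_X|\langle u,e_\rho\rangle|^2dm\le\sum_l\|\chi_lu\|^2=\|u\|^2 .$$
This proves the norm bound, and positivity is clear. Take $\tilde\chi_l\in C_c^\infty(V_l)$ equal to $1$ near $K_l$. Up to $O(h^\infty)$, the $l$-th piece of $\operatorname{Op}^+(q)$ is $\chi_l\big((\tilde\chi_lq)*(\pi h)^{-d}e^{-|\cdot|^2/h}\big)^{\mathrm w}\chi_l$. Removing the convolution changes this operator by $O(h^{1-2\mu})$. Summing over $l$ gives (W1).

Next, if all derivatives of order less than $j$ of a symbol $q$ on $\mathbb R^{2d}$ vanish at $\rho$, then for some $N_j$
$$\|q^{\mathrm w}G_\rho\|\le C_j\sum_{i=j}^{N_j}h^{i/2}\sup|\nabla^iq|.\tag{6}$$
Indeed, translation and scaling reduce this to $\rho=0$, $h=1$. In that case it follows from Taylor's formula and the continuity of $q\mapsto q^{\mathrm w}G_0$ on symbols of a given polynomial growth.

In (W2), every term in the expansion of the Weyl symbol of $(\operatorname{Op}(q)-c)\chi_l$ vanishes near $\rho$. So (6) gives the bound $O(h^{j(1/2-\mu)})$ for every $j$. The same applies to $\operatorname{Op}(q)^*$.

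For (W3), write $\operatorname{Op}(q)e_\rho=\chi_l(\tilde\chi_lq)^{\mathrm w}G_\rho+O(h\|q\|_{C^N})$. The linear part of $\tilde\chi_lq$ at $\rho$ annihilates $G_\rho$. Apply (6) with $j=2$ to the rest. ∎

## 3. Three lemmas

The first two lemmas do not involve $\Lambda$.

**Lemma 1.** *There is $\delta_0>0$ such that, if $\rho,\rho'\in X$, $p(\rho)\le1$, $t\ge0$ and $\operatorname{dist}(g^t\rho,\rho')\le\delta_0$, then*
$$|\langle U^te_\rho,e_{\rho'}\rangle|\le CD_t(\rho)^{-1/2}+Ch^{1/2}e^{Lt}.$$

*Proof.* For small $\delta_0$, the point $g^t\rho$ lies over a fixed compact subset of the chart of $\rho'$. Let $\chi$ be the cutoff of that chart. Let $S$ be the symplectic matrix of $d_\rho g^t$ in the charts of $\rho$ and $\rho'$. Define $\Phi(\rho+v)=g^t\rho+Sv$, and let $W$ be the associated unitary.

Fix $f\in C_c^\infty((-1,2);[0,1])$ equal to $1$ on $[0,\frac32]$, and put
$$u=\chi f(P)U^te_\rho\in C_c^\infty(\mathbb R^d),\qquad\|u\|\le1 .$$
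By (P3) and (W2), $f(P)e_\rho=e_\rho+O(h)$. Hence $\langle U^te_\rho,e_{\rho'}\rangle=\langle u,G_{\rho'}\rangle+O(h)$.

We show that $u$ is close to a multiple of $WG_\rho$. Let the $\alpha_j$ be centred at $\rho$, and put
$$\ell_j=\alpha_j\circ\Phi^{-1},\qquad q_j=\ell_j\,\chi\,f(p).$$
The affine function $\ell_j$ has coefficients $O(e^{Lt})$. By (P3) and (5),
$$\ell_j^{\mathrm w}u=\operatorname{Op}(q_j)U^te_\rho+O(he^{Lt})=U^t\operatorname{Op}(q_j\circ g^t)e_\rho+O(he^{Lt}).$$
The function $q_j\circ g^t$ vanishes at $\rho$, and its differential there is a multiple of $d\ell_j\circ S=d\alpha_j$. So (W3) and (3) give
$$\|\alpha_j^{\mathrm w}W^{-1}u\|=\|\ell_j^{\mathrm w}u\|\le Che^{Lt}.$$
By the spectral gap of the oscillator, $u=c\,WG_\rho+O(h^{1/2}e^{Lt})$ with $|c|\le1$.

Finally, the trace formula and completion of the square give
$$
\begin{aligned}
|\langle WG_\rho,G_{\rho'}\rangle|^2=\operatorname{tr}(W\Pi_\rho W^{-1}\Pi_{\rho'})
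&=\frac{4^d}{(2\pi h)^d}\int_{\mathbb R^{2d}}e^{-(|v|^2+|Sv+g^t\rho-\rho'|^2)/h}\,dv\\
&\le2^d\det(1+S^{\mathsf T}S)^{-1/2}.
\end{aligned}
$$
If $s_i$ are the singular values of $S$, the determinant equals $\prod(1+s_i^2)\ge\prod\max(1,s_i)^2\ge C^{-1}D_t(\rho)^2$. ∎

Given $T\ge1$ and $r>0$, an *$r$-path with $n$ steps* is a sequence $\omega_0,\dots,\omega_n$ in $\Omega$ such that
$$\operatorname{dist}(g^T\omega_i,\omega_{i+1})\le r\qquad(0\le i<n).$$

**Lemma 2.** *Fix $T\ge1$ and $0<\mu<\frac12$. Let $r=h^\mu$ and $1\le n=O(|\log h|)$. Suppose that $\rho,\rho'\in X$, that $p(\rho)\le1$, and that no $r$-path with $n$ steps goes from $\rho$ to $\rho'$. Then, uniformly in $\rho$ and $\rho'$,*
$$\langle U^{nT}e_\rho,e_{\rho'}\rangle=O(h^\infty).$$

*Proof.* Put $r'=r/(1+e^{LT})$. Choose $q_0$ equal to $1$ near $\rho$ and supported within distance $r'$ of $\rho$. Inductively, choose $q_{i+1}$ equal to $1$ near $g^T(\operatorname{supp}q_i)$ and supported within distance $r'$ of that set.

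The flow conserves $p$, so all these supports lie in $\{p\le1+O(nr)\}\subset\Omega$. Each $q_i$ can be obtained by mollifying an indicator function at a scale comparable to $r'$. The $q_i$ are then real and uniformly bounded in $S_\mu$.

Let $\epsilon_i=\|(1-\operatorname{Op}(q_i))U^{iT}e_\rho\|$. By (W2), $\epsilon_0=O(h^\infty)$. By (P2), $\epsilon_{i+1}\le C\epsilon_i+O(h^\infty)$. Since $C^n$ is bounded by a fixed power of $1/h$, we get $\epsilon_n=O(h^\infty)$.

Every point of $\operatorname{supp}q_n$ is the end of an $r'$-path with $n$ steps that starts within $r'$ of $\rho$. Replacing its first point by $\rho$ gives an $r$-path. So $\rho'\notin\operatorname{supp}q_n$, and (W2) gives
$$|\langle U^{nT}e_\rho,e_{\rho'}\rangle|\le\epsilon_n+\|\operatorname{Op}(q_n)^*e_{\rho'}\|=O(h^\infty).\qquad∎$$

**Lemma 3.** *For every $\eta>0$ there are $T\ge1$, $\delta>0$ and $C$ such that the following holds for all $n\ge1$ and $0<r\le\delta$. Let $(\omega_i)$ and $(\omega_i')$ be $r$-paths with $n$ steps, with $\omega_0=\omega_0'$ and $\omega_n=\omega_n'$. Suppose that for each $i$ both $\omega_i$ and $\omega_i'$ lie within $\delta$ of a point $\lambda_i\in\Lambda$. Then*
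$$\operatorname{dist}(\omega_i,\omega_i')\le Ce^{\eta nT}r\qquad(0\le i\le n).$$

*Proof.* Over $\Lambda$ we have the continuous splitting
$$T(T^*M)=E^u\oplus E^{cs},\qquad E^{cs}=E^s\oplus\mathbb RH_p\oplus\mathbb R\,\xi\partial_\xi .$$
Homogeneity of the flow gives $dg^t(\xi\partial_\xi)=\xi\partial_\xi+tH_p$. So $E^{cs}$ is invariant, and $\|dg^T|_{E^{cs}}\|\le C_1T$ for $T\ge1$. Choose $T$ so large that $K:=C_1T+1\le e^{\eta T}$ and that $dg^T$ expands every vector of $E^u$ by a factor at least $K+1$.

Put $v_i=\exp_{\lambda_i}^{-1}\omega_i'-\exp_{\lambda_i}^{-1}\omega_i$. Let $u_i$ and $c_i$ be the norms of its components in $E^u(\lambda_i)$ and $E^{cs}(\lambda_i)$.

We have $\operatorname{dist}(g^T\lambda_i,\lambda_{i+1})\le(e^{LT}+2)\delta$. Identify the tangent spaces at these two points by parallel transport. Taylor's formula for $\exp_{\lambda_{i+1}}^{-1}\circ g^T\circ\exp_{\lambda_i}$ gives
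$$v_{i+1}=d_{\lambda_i}g^T\,v_i+O_T(\delta|v_i|)+O(r).$$
The splittings at the two points become uniformly close as $\delta\to0$. Hence, for $\delta$ small and $C_2$ large,
$$u_{i+1}\ge(K+1)u_i-R_i,\qquad c_{i+1}\le KR_i,\qquad\text{where }R_i=\max(u_i,c_i,C_2r).$$

Suppose that $u_i=R_i$ for some $i<n$. Then $u_{i+1}\ge KR_i\ge\max(c_{i+1},C_2r)$, so $u_{i+1}=R_{i+1}$. By induction $u_n=R_n>0$, which contradicts $v_n=0$.

Therefore $u_i<R_i$ for all $i$, and so $R_{i+1}=\max(c_{i+1},C_2r)\le KR_i$. Since $R_0=C_2r$, we get $|v_i|\le2R_i\le2C_2K^nr$. ∎

## 4. Decay near $\Lambda$

Freeze $L$, and choose $\gamma>0$ with $\Pr(\Lambda)<-2\gamma$. Define, in this order,
$$\kappa=\frac{\min(\nu,\frac12-\nu)}{4L},\qquad k=\Big\lceil\frac{2d+2}{\gamma\kappa}\Big\rceil,\qquad\varepsilon=\frac1{4dk},\qquad\eta=\frac{\varepsilon}{k\kappa}.$$
Take $T$ and $\delta$ from Lemma 3 for this $\eta$. Decrease $\delta$ so that $\varphi$ varies by at most $\gamma$ between points of $\Lambda$ at distance at most $\delta$. Put
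$$n=\lceil\kappa|\log h|/T\rceil,\qquad t=nT,\qquad r=h^{1/2-\varepsilon}.$$
Then
$$e^{Lt}\le Ch^{-\nu/4}\le Ch^{-1/8},\qquad r\le h^{1/4},\qquad e^{\eta kt}\le Ch^{-\varepsilon},\qquad e^{-\gamma kt}\le h^{2d+2}.\tag{7}$$
From now on $h$ is small.

**Proposition.** *Let $b=b_h$ be measurable, uniformly bounded, and supported within distance $h^{\nu/2}$ of $\Lambda$. Then*
$$\big\|(U^t\operatorname{Op}^+(b))^{k+1}\big\|=O(h).$$

*Proof.* **Step 1: the pressure.** Let $F$ be a maximal $(\delta/2,t)$-separated subset of $\Lambda$. By the definition of the pressure, the weights
$$w_y=\exp\Big(\gamma t+\int_0^t\varphi(g^sy)\,ds\Big)\qquad\text{satisfy}\qquad\sum_{y\in F}w_y\le e^{-\gamma t}.\tag{8}$$
For $y\in F$, let $X_y$ be the set of $\rho\in X$ lying within $h^{\nu/2}$ of some $\lambda\in\Lambda$ such that
$$\operatorname{dist}(g^s\lambda,g^sy)\le\delta/2\qquad(0\le s\le t).$$
Since $F$ is maximal, the sets $X_y$ cover the support of $b$ in $X$.

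**Step 2: one matrix element.** Let $\rho\in X_y$, with $\lambda$ as above. Integrating the identity $\log J_1(g^s\lambda)=\log J_{s+1}(\lambda)-\log J_s(\lambda)$ gives
$$-\tfrac12\log J_t(\lambda)=\int_0^t\varphi(g^s\lambda)\,ds+O(1)\le\log w_y+O(1).$$
By (4) and (7), $D_t(\rho)\ge D_t(\lambda)-o(1)\ge\frac12J_t(\lambda)$. The same bounds give $h^{1/2}e^{Lt}\le D_t(\rho)^{-1/2}$. So the right side in Lemma 1 is at most $Cw_y$.

By (3) and (7), every $r$-path $\omega_0=\rho,\omega_1,\dots,\omega_n$ satisfies, for $0\le i\le n$,
$$\operatorname{dist}(\omega_i,g^{iT}\rho)\le ne^{Lt}r=o(1),\qquad \operatorname{dist}(\omega_i,g^{iT}y)\le o(1)+e^{Lt}h^{\nu/2}+\tfrac\delta2\le\delta.\tag{9}$$
Write $\rho\to\rho'$ if some $r$-path with $n$ steps goes from $\rho$ to $\rho'$. In that case Lemma 1 applies, by (9). Otherwise Lemma 2 applies. Thus, for $\rho\in X_y$ and $\rho'\in X$,
$$|\langle U^te_\rho,e_{\rho'}\rangle|\le\begin{cases}Cw_y&\text{if }\rho\to\rho',\\ O(h^\infty)&\text{otherwise.}\end{cases}\tag{10}$$

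**Step 3: the volume of chains.** For $\mathbf y=(y_0,\dots,y_{k-1})\in F^k$, consider the compact set
$$Z_{\mathbf y}=\{(\rho_0,\dots,\rho_k)\in X^{k+1}:\ \rho_j\in X_{y_j}\text{ and }\rho_j\to\rho_{j+1}\text{ for }0\le j<k\}.$$
Take two elements of $Z_{\mathbf y}$ with the same $\rho_0$ and the same $\rho_k$. Concatenating the connecting paths gives two $r$-paths with $kn$ steps and the same endpoints. By (9), both lie within $\delta$ of $g^{iT}y_j\in\Lambda$ at step $jn+i$. By Lemma 3 and (7), corresponding points are at distance at most
$$Ce^{\eta kt}r\le Ch^{1/2-2\varepsilon}.$$

So once $\rho_0$ and $\rho_k$ are fixed, each of $\rho_1,\dots,\rho_{k-1}$ is confined to a ball of this radius. Such a ball has $m$-measure at most $Ch^{-4d\varepsilon}=Ch^{-1/k}$. Since $m(X)\le Ch^{-d}$, Fubini's theorem gives, uniformly in $\mathbf y$,
$$m^{\otimes(k+1)}(Z_{\mathbf y})\le Ch^{-2d-1}.\tag{11}$$

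**Step 4: summation.** By the definition of $\operatorname{Op}^+$,
$$(U^t\operatorname{Op}^+(b))^{k+1}u=\int_{X^{k+1}}\langle u,e_{\rho_0}\rangle\prod_{j=0}^kb(\rho_j)\prod_{j=0}^{k-1}\langle U^te_{\rho_j},e_{\rho_{j+1}}\rangle\ U^te_{\rho_k}\ dm^{\otimes(k+1)}.$$
All matrix elements have modulus at most $1$, and the total measure is $O(h^{-d(k+1)})$. By (10), the points at which some relation $\rho_j\to\rho_{j+1}$ fails therefore contribute $O(h^\infty)\|u\|$. Every other point at which the integrand is nonzero lies in some $Z_{\mathbf y}$. Using (10), (11), (8) and (7) in turn,
$$\big\|(U^t\operatorname{Op}^+(b))^{k+1}\big\|\le Ch^{-2d-1}\Big(\sum_{y\in F}w_y\Big)^k+O(h^\infty)\le Ch^{-2d-1}e^{-\gamma kt}+O(h^\infty)=O(h).\qquad∎$$

## 5. Proof of the theorem

Keep $k$ and $t$ from Section 4, and write $\psi=\psi_h$. Since $\sqrt{2z}=1+O(h)$, assumption (2) gives
$$\|(P-iha-z)\psi\|=o(h/|\log h|),\qquad\|(2P-1)\psi\|=O(h).$$

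**Step 1: localization in energy.** Take $f_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$, and put
$$\theta=\Theta\cdot f_0\big(h^{-\nu}(2p-1)\big)\in S_\nu .$$
Then $\theta$ is supported within $Ch^\nu$ of $\Lambda$. The function $(1-f_0(s))/s$ is bounded with all its derivatives, so $\Theta-\theta=h^{-\nu}q\cdot(2p-1)$ for some $q\in S_\nu$. By (P1),
$$\operatorname{Op}(\Theta-\theta)\psi=h^{-\nu}\operatorname{Op}(q)(2P-1)\psi+O(h^{1-2\nu})=o(1).$$

**Step 2: removing the damping.** For $0\le s\le t$ put
$$b_s=(\theta\circ g^s)\exp\Big(-\int_0^s(a+\beta)\circ g^\tau\,d\tau\Big),\qquad\zeta_s=e^{s(\beta+iz/h)}.$$
By (2), $|\zeta_s|=e^{s(\beta-\operatorname{Im}z/h)}\le1+o(1)$.

Let $\rho\in\operatorname{supp}b_s$. By (3), (7) and the invariance of $\Lambda$, there is $\lambda\in\Lambda$ with
$$\operatorname{dist}(g^\tau\rho,g^\tau\lambda)\le Ce^{Lt}h^\nu\le h^{\nu/2}\qquad(0\le\tau\le s).$$
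So $b_s$ is supported within $h^{\nu/2}$ of $\Lambda$. By (1), the exponent in $b_s$ is at most $C_0+Cth^{\nu/2}$ on that support. Hence
$$0\le b_s\le e^{C_0}+o(1).$$
This bound on the exponent, together with (3), also gives $\|b_s\|_{C^j}\le C_j(h^{-\nu}e^{Lt})^j$. Thus the $b_s$ are uniformly bounded in $S_\mu$, where $\mu=\nu+L\kappa<\frac12$.

Direct differentiation gives $\partial_sb_s=H_pb_s-(a+\beta)b_s$. By (P1),
$$\frac d{ds}\Big(\zeta_sU^s\operatorname{Op}(b_s)\psi\Big)=-\frac ih\,\zeta_sU^s\operatorname{Op}(b_s)(P-iha-z)\psi+O(h^{1-2\mu}).\tag{12}$$
The right side is $o(1/|\log h|)$, uniformly in $s$. Integrating over $[0,t]$ yields
$$\zeta_tU^t\operatorname{Op}(b_t)\psi=\operatorname{Op}(\theta)\psi+o(1).$$

**Step 3: a geometric series.** Let $A=\operatorname{Op}^+(\Theta)$ and $B=\zeta_tU^t\operatorname{Op}^+(b_t)$. Steps 1 and 2, (W1) and the Proposition give
$$0\le A\le1,\qquad B\psi=A\psi+o(1),\qquad\|B\|\le e^{C_0}+o(1),\qquad\|B^{k+1}\|=O(h).$$
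Put $\Sigma=1+e^{C_0}+\dots+e^{kC_0}$. From the identity
$$\psi=B^{k+1}\psi+(1+B+\dots+B^k)(1-B)\psi$$
we get $1\le\Sigma\,\|(1-A)\psi\|+o(1)$. Since $1-A\ge(1-A)^2$,
$$0\le\langle A\psi,\psi\rangle\le1-\|(1-A)\psi\|^2\le1-\Sigma^{-2}+o(1).$$
As $\operatorname{Op}(\Theta)=A+o(1)$, the theorem follows. ∎

**Remark.** The bound can be taken independent of $\beta$, as the notation $c_{\Lambda,a,\nu}$ of [R] suggests. If (1) also holds for some $\beta'<\beta$, with any constant, then $\sup b_t\to0$. In that case $A\psi=B\psi+o(1)\to0$, and the limit in the theorem is zero. So only the least admissible $\beta$ matters, and it is determined by $\Lambda$ and $a$.
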